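\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dtv}{d_{TV}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\title{Random regular graphs as unions of perfect matchings: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portier recently proved that, for even $n$ and $\omega(1)=d\le n^{1/10}$, the random $d$-regular graph on $n$ vertices is within total variation distance $o(1)$ of a union of $d$ random edge-disjoint perfect matchings. We prove this by one second moment computation, which compares the number of pairs of $1$-factorisations with a moment of the permanent of a $d\times d$ Gaussian matrix. We use no contiguity theorem, no concentration result for perfect matchings and no coupling. The only result we quote is McKay's enumeration formula for sparse graphs. The proof also gives an explicit rate and a slightly wider range of degrees.
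\end{abstract}
\maketitle

\section{Introduction}

A binomial random graph can be exposed in independent rounds. This technique, called \emph{sprinkling}, has no obvious counterpart for random regular graphs. Isaev, McKay, Southwell and Zhukovskii~\cite{IMSZ} conjectured that it nevertheless holds asymptotically: two random regular graphs, conditioned to be edge-disjoint, should have an almost uniform union whenever the total degree tends to infinity. The finest decomposition of this kind is into perfect matchings.

Let $n$ be even. We denote by $\mu_d$ the uniform distribution on simple $d$-regular graphs on $[n]$, and by $\nu_d$ the law of the union of $d$ independent uniform perfect matchings of $K_n$, conditioned to be pairwise edge-disjoint. For fixed $d\ge3$ these models are contiguous, by work of Janson~\cite{Janson} and of Molloy, Robalewska, Robinson and Wormald~\cite{MRRW}. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} extended one direction of contiguity to $d\le n^{1/10}$. Portier then showed that the two models merge as the degree grows.

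\begin{theorem}[Portier {\cite[Theorem 1.2]{Portier}}]\label{thm:main}
If $n\to\infty$ through even integers and $\omega(1)=d\le n^{1/10}$, then $\dtv(\mu_d,\nu_d)=o(1)$.
\end{theorem}

In~\cite{Portier} this theorem is applied to sprinkling and to the Kim--Vu sandwich conjecture; we do not revisit those applications. Our aim is a short and elementary proof of the theorem itself, in the following stronger form.

\begin{theorem}\label{thm:chi}
Let $n\to\infty$ through even integers, let $d=d(n)\ge3$, and suppose that $\delta:=d^{9/2}n^{-1/2}\log n=o(1)$. Then, summing over all $d$-regular graphs $G$ on $[n]$,
\[
 4\,\dtv(\mu_d,\nu_d)^2\le\sum_G\frac{(\nu_d(G)-\mu_d(G))^2}{\mu_d(G)}=O\Bigl(\frac1d+\delta\Bigr).
\]
\end{theorem}

The first inequality is Cauchy--Schwarz. If $d\le n^{1/10}$ then $\delta\le n^{-1/20}\log n$, so Theorem~\ref{thm:main} follows at once.

\medskip
\textbf{Relation to earlier work.}
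The proof in~\cite{Portier} has three ingredients. The first is contiguity for fixed degree, which rests on second moment computations and small subgraph conditioning. The second is a summable bound from~\cite{HLMPW} on the cost of peeling off one matching, which refines Gao's work~\cite{Gao} on the number of perfect matchings using higher moments of the triangle count. The third is a sequential coupling of blocks of matchings, together with the random overlay lemmas of~\cite{HLMPW}. We need none of the three.

The idea of taking a second moment is not new. Portier reports in~\cite{Portier} an earlier unpublished argument, found with ChatGPT, in which the enumeration theorem of Borinsky, Meroni and Wiesmann~\cite{BMW} gave the bound $O(d^{-1/2})$ for \emph{fixed} $d$. It required lengthy computations of critical points and Hessians, and still relied on peeling to reach growing degrees. Frieze and P\'erez-Gim\'enez~\cite{FPG} compute the second moment of the number of factorisations of random regular hypergraphs, also for fixed degree. They encode a pair of factorisations by a permutation at each vertex, as we do. Writing such counts as Gaussian integrals is Wick's formula, used for edge-coloured graphs in~\cite{BMW}. Our Lemma~\ref{lem:stability} starts from the inductive proof of the permanent inequality of Carlen, Lieb and Loss~\cite[Section~3]{CLL}, and the switching in Lemma~\ref{lem:switch} is of the standard kind going back to McKay~\cite{McKay}. What we add is a way to carry out the computation briefly, for simple graphs and uniformly in $d$, so that nothing has to be lifted from bounded degree.

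\section{Outline of the proof}

Let $F(G)$ be the number of proper edge-colourings of a $d$-regular graph $G$ with colour set $[d]$, that is, the number of its ordered $1$-factorisations. Put $m_k=\sum_GF(G)^k$, so that $m_0$ is the number of $d$-regular graphs. Then $\mu_d(G)=1/m_0$ and $\nu_d(G)=F(G)/m_1$, and therefore
\begin{equation}\label{eq:chi}
 \sum_G\frac{(\nu_d(G)-\mu_d(G))^2}{\mu_d(G)}=\frac{m_0m_2}{m_1^2}-1 .
\end{equation}
McKay's formula gives $m_0$ and $m_1$, so all we need is an upper bound on $m_2$, the number of graphs equipped with two colourings. If multiple edges are allowed, this number is exactly $\EE[\per(Z)^n]$, where $Z$ is a $d\times d$ matrix of independent standard Gaussians. In Section~\ref{sec:per} we bound this moment by Laplace's method. In Section~\ref{sec:count} one switching shows that forbidding multiple edges gains a factor $e^{-d^2/4}$, and the theorem follows.

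From now on we assume the hypotheses of Theorem~\ref{thm:chi} and take $n$ large. In particular $d\le n^{1/9}$. All implied constants are absolute. We set
\[
 t=\sqrt{n/d},\qquad r=\frac{d^2\log n}{\sqrt n},\qquad K=(d!)^n\Bigl(\frac n{ed}\Bigr)^{nd/2},
\]
and note that $\delta=d^{5/2}r$.

\section{The permanent of a Gaussian matrix}\label{sec:per}

We write $\|\cdot\|$ for the Euclidean norm of a vector or matrix, and $J$ for the $d\times d$ all-ones matrix. Let $\cE$ be the set of the $2^{2d-1}$ matrices obtained from $J$ by changing the signs of rows and columns. For a real $d\times d$ matrix $A$, let
\[
 \Phi(A)=\log\frac{|\per A|}{d!}-\frac{\|A\|^2}{2d}+\frac d2\ \in[-\infty,\infty).
\]
This function vanishes on $\cE$. It is invariant under transposition, and under permutations and sign changes of rows and columns. We first show that it decays away from $\cE$.

\begin{lemma}\label{lem:stability}
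There is an absolute constant $c>0$ such that $\Phi(A)\le-c\,d^{-2}\dist(A,\cE)^2$ for all $A$.
\end{lemma}

\begin{proof}
Consider first a matrix $U$ whose rows $u_1,\dots,u_d$ are unit vectors. For $S\subseteq[d]$, let $\psi_S$ be the permanent of its submatrix with rows $1,\dots,|S|$ and columns $S$. Put $p_k=\sum_{|S|=k}\psi_S^2$, so that $p_1=1$ and $p_d=(\per U)^2$. Fix $1\le k<d$ and write $x=u_{k+1}$. For $|T|=k+1$ we have $\psi_T=\sum_{j\in T}x_j\psi_{T-j}$, and hence
\begin{multline*}
 \frac{(k+1)(d-k)}d\,p_k\|x\|^2-p_{k+1}\\
 =\sum_{|T|=k+1}\ \sum_{\{j,l\}\subseteq T}\Bigl[\frac{d-k-1}d(x_j\psi_{T-j}-x_l\psi_{T-l})^2+\frac{k+1}d(x_l\psi_{T-j}-x_j\psi_{T-l})^2\Bigr].
\end{multline*}
Indeed, the mixed terms agree, and on both sides the coefficient of $x_j^2\psi_S^2$ is $(k+1)(d-k)/d$ if $j\in S$, and $k(d-k-1)/d$ otherwise. So $p_{k+1}\le\frac{(k+1)(d-k)}dp_k$. When $k=1$, the first squares sum to $1-\langle u_1,u_2\rangle^2$. Since $\frac{d-2}{2(d-1)}\ge\frac14$, this improves the bound on $p_2$ by a factor $1-\frac14(1-\langle u_1,u_2\rangle^2)$. Multiplying over $k$ gives
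\begin{equation}\label{eq:CLL}
 |\per U|\le d!\,d^{-d/2}\exp\Bigl(-\tfrac18\bigl(1-\langle u_1,u_2\rangle^2\bigr)\Bigr),
\end{equation}
and by symmetry $u_2$ may be replaced by any row $u_h$.

Now let $\eta=-\Phi(A)$, which we may assume is finite. Write the rows of $A$ as $\sqrt d\,s_iu_i$, with $s_i>0$ and $\|u_i\|=1$. By \eqref{eq:CLL} and $\log s\le s-1$,
\[
 \eta\ge\frac12\sum_i(s_i-1)^2+\frac18\bigl(1-\langle u_1,u_h\rangle^2\bigr)\qquad\text{for every }h.
\]
Thus $|s_i-1|=O(\sqrt\eta)$, and there are signs $\varepsilon_i$ with $\|u_i-\varepsilon_iu_1\|=O(\sqrt\eta)$. The matrix $B$ with rows $\varepsilon_i\sqrt d\,u_1$ therefore satisfies $\|A-B\|=O(d\sqrt\eta)$.

Let $a_j$ and $b_j$ be the norms of the $j$th columns of $A$ and $B$. The last display, applied to the transpose of $A$, gives $\sum_j(a_j-\sqrt d)^2\le2d\eta$. Every column of $B$ is a multiple of $\varepsilon=(\varepsilon_i)$. Replacing it by the nearer of $\pm\varepsilon$ yields a matrix $E\in\cE$ with
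\[
 \|B-E\|=\Bigl(\sum_j(b_j-\sqrt d)^2\Bigr)^{1/2}\le\|A-B\|+\sqrt{2d\eta}.
\]
Hence $\|A-E\|=O(d\sqrt\eta)$, as required.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $Z$ be a $d\times d$ matrix of independent standard Gaussians. Then
\begin{align}
 \EE\bigl[\per(Z)^n\,\ind\{\dist(Z/t,\cE)>r\}\bigr]&\le n^{-d^2}K,\label{eq:tail}\\
 \EE\bigl[\per(Z)^n\bigr]&\le2^{d-1/2}\Bigl(\frac{d-1}{d-2}\Bigr)^{(d-1)^2/2}e^{O(\delta)}K.\label{eq:total}
\end{align}
\end{lemma}

\begin{proof}
Since $n$ is even, $\per(z)^ne^{-\|z\|^2/2}=Ke^{n\Phi(z/t)}$. By Lemma~\ref{lem:stability}, the exponent $n\Phi(z/t)$ is at most $-\frac cd\min_{E\in\cE}\|z-tE\|^2$. As $(tr)^2=d^3\log^2n$, the left side of \eqref{eq:tail} is at most
\[
 \frac{|\cE|K}{(2\pi)^{d^2/2}}\int_{\|x\|>tr}e^{-c\|x\|^2/d}\,dx
 \le|\cE|K\,e^{-\frac c2d^2\log^2n}\,(d/c)^{d^2/2}\le n^{-d^2}K.
\]

For \eqref{eq:total} we expand $\Phi(J+X)$ for $\|X\|\le r$. Let $Y_{ij}=\log(1+X_{ij})$, so that $\|Y-X\|\le r\|X\|$. Let $W=\sum_iY_{i\tau(i)}$ for a uniform permutation $\tau$ of $[d]$. Then $\per(J+X)/d!=\EE e^W$. Writing $P$ for the orthogonal projection onto the matrices with zero row and column sums, we have
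\[
 \EE W=\frac1d\sum_{i,j}Y_{ij},\qquad\Var W=\frac{\|PY\|^2}{d-1},\qquad|W|\le\sqrt d\,\|Y\|\le2\sqrt d\,r.
\]
(The variance formula is Hoeffding's~\cite{Hoeffding}. To check it, note that replacing $Y$ by $PY$ shifts $W$ by a constant, and that $\EE W^2=(\frac1d+\frac1{d(d-1)})\|Y\|^2$ when $Y=PY$.) The inequality $e^w\le1+w+\frac12w^2e^{|w|}$, applied to $w=W-\EE W$, gives $\log\EE e^W\le\EE W+\frac12e^{4\sqrt dr}\Var W$. Therefore
\begin{align*}
 \Phi(J+X)&\le\frac1d\sum_{i,j}\Bigl(Y_{ij}-X_{ij}-\frac{X_{ij}^2}2\Bigr)+e^{4\sqrt dr}\frac{\|PY\|^2}{2(d-1)}\\
 &=-\frac{Q(X)+O(\sqrt d\,r)\|X\|^2}{2d},\qquad\text{where}\quad Q(X)=2\|X\|^2-\frac d{d-1}\|PX\|^2 .
\end{align*}
The form $Q$ has eigenvalue $\frac{d-2}{d-1}\ge\frac12$ with multiplicity $(d-1)^2$, and eigenvalue $2$ with multiplicity $2d-1$. So $n\Phi(J+x/t)\le-\frac12(1-\theta)Q(x)$ for $\|x\|\le tr$, with $\theta=O(\sqrt d\,r)$. The ball of radius $tr$ around $tJ$ thus contributes to $\EE[\per(Z)^n]$ at most
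\[
 K(1-\theta)^{-d^2/2}(\det Q)^{-1/2}=2^{-(2d-1)/2}\Bigl(\frac{d-1}{d-2}\Bigr)^{(d-1)^2/2}e^{O(\delta)}K.
\]
By symmetry the same holds around each of the $2^{2d-1}$ points of $t\cE$. Adding \eqref{eq:tail} gives \eqref{eq:total}.
\end{proof}

\section{Counting pairs of 1-factorisations}\label{sec:count}

We use the following special case of McKay's formula.

\begin{theorem}[McKay {\cite[Theorem 4.6]{McKay}}]\label{thm:McKay}
Let $n$ be even, and let $k\ge1$ and $s\ge0$ satisfy $k+s\le n^{1/3}$. The number of $k$-regular graphs on $[n]$ that are edge-disjoint from a given $s$-regular graph on $[n]$ is
\[
 \frac{(kn-1)!!}{(k!)^n}\exp\Bigl(-\frac{k^2-1}4-\frac{ks}2+O\Bigl(\frac{k(k+s)^2}n\Bigr)\Bigr).
\]
\end{theorem}

Next we describe the objects counted by $m_2$. Let $\sigma=(\sigma_v)_{v\in[n]}$ be a list of permutations of $[d]$. For $a=(i,j)\in[d]^2$, put $V_a=\{v:\sigma_v(i)=j\}$ and $N_a=|V_a|$. Every vertex lies in exactly $d$ of these sets. A \emph{configuration} for $\sigma$ is a family $(M_a)_{a\in[d]^2}$ in which $M_a$ is a perfect matching of the set $V_a$. The union of a configuration is a loopless $d$-regular multigraph. Let $\cC(\sigma)$ be the set of configurations. Let $\cC_k(\sigma)$ consist of those whose union has exactly $k$ double edges and no edge of higher multiplicity.

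Given a graph with an ordered pair of proper $d$-edge-colourings, let $M_{(i,j)}$ be the set of edges coloured $i$ in the first and $j$ in the second. Set $\sigma_v(i)=j$ when such an edge meets $v$. This is a bijection onto the pairs consisting of a list $\sigma$ and an element of $\cC_0(\sigma)$, so
\begin{equation}\label{eq:m2}
 m_2=\sum_\sigma|\cC_0(\sigma)|.
\end{equation}

\begin{lemma}\label{lem:switch}
Let $N=t^2(1+r)^2$. If $N_a\le N$ for all $a$, then $|\cC_0(\sigma)|\le e^{-d^2/4+O(\delta)}|\cC(\sigma)|$.
\end{lemma}

\begin{proof}
We omit $\sigma$ from the notation. Consider quadruples $(a,b,u,v)$ with $a\ne b$ and $u,v\in V_a\cap V_b$. We have $\sum_{a\ne b}|V_a\cap V_b|=nd(d-1)$. Only the $d^2(d-1)^2$ pairs $(a,b)$ that differ in both coordinates contribute to this sum. By Cauchy--Schwarz, there are at least $n^2$ quadruples.

Fix $1\le k\le\sqrt n$ and a configuration in $\cC_{k-1}$. Discard a quadruple if $u$ or $v$ lies on a double edge, or if $u$ and $v$ are at distance at most $3$ in the union. This affects at most $4kn+4d^3n\le8n^{3/2}$ pairs $(u,v)$, so at least $n^2-8d^2n^{3/2}$ quadruples remain.

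For a remaining quadruple, let $u_a,v_a$ be the partners of $u,v$ in $M_a$, and let $u_b,v_b$ be their partners in $M_b$. Replace $uu_a,vv_a$ by $uv,u_av_a$ in $M_a$, and replace $uu_b,vv_b$ by $uv,u_bv_b$ in $M_b$. The six vertices involved are distinct, the four deleted edges were single edges, and none of $uv$, $u_av_a$, $u_bv_b$ was an edge before. So the new configuration lies in $\cC_k$.

To undo the switching from a given element of $\cC_k$, it suffices to know the oriented double edge $(u,v)$, the order of its two labels $a,b$, and the vertices $u_a\in V_a$ and $u_b\in V_b$. There are at most $4kN^2$ possibilities. Hence $|\cC_k|\ge\frac\lambda k|\cC_{k-1}|$, where
\[
 \lambda=\frac{n^2-8d^2n^{3/2}}{4N^2}=\frac{d^2}4-O(\delta).
\]
By Markov's inequality for a Poisson variable with mean $\lambda$, we conclude that
\[
 |\cC|\ge|\cC_0|\sum_{0\le k\le\sqrt n}\frac{\lambda^k}{k!}\ge|\cC_0|\,e^\lambda\Bigl(1-\frac\lambda{\sqrt n}\Bigr)=|\cC_0|\,e^{d^2/4-O(\delta)}.\qedhere
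\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Let $Z$ be as in Lemma~\ref{lem:gauss}, and put $Z^\sigma=\prod_v\prod_iZ_{i\sigma_v(i)}=\prod_aZ_a^{N_a}$. The $m$th moment of a standard Gaussian is the number of perfect matchings of an $m$-set. Thus
\[
 \EE[Z^\sigma]=|\cC(\sigma)|,\qquad\text{while}\qquad\sum_\sigma Z^\sigma=\per(Z)^n.
\]
Let $\cB$ be the event that $\max_a|Z_a|>t(1+r)$. We claim that, for every $\sigma$,
\begin{equation}\label{eq:claim}
 |\cC_0(\sigma)|\le e^{-d^2/4+O(\delta)}\,\EE[Z^\sigma]+2\,\EE[Z^\sigma\ind_\cB].
\end{equation}
If some $N_a$ is odd, all three terms vanish, because $\cB$ is invariant under changing the sign of $Z_a$. Otherwise $Z^\sigma\ge0$, and Lemma~\ref{lem:switch} gives \eqref{eq:claim} unless $m:=N_b>t^2(1+r)^2$ for some $b$. In that case $\cB$ contains the event $|Z_b|\ge\sqrt m$. The function $f(x)=x^me^{-x^2/2}$ has at least half of its integral on $|x|\ge\sqrt m$, since
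\[
 \frac{f(\sqrt m(1+y))}{f(\sqrt m(1-y))}=\Bigl(\frac{1+y}{1-y}\Bigr)^me^{-2my}\ge1\qquad\text{for }0\le y<1.
\]
By independence of the entries, $2\,\EE[Z^\sigma\ind_\cB]\ge\EE[Z^\sigma]\ge|\cC_0(\sigma)|$. This proves the claim.

We sum \eqref{eq:claim} over $\sigma$ and use \eqref{eq:m2}. On $\cB$ we have $\dist(Z/t,\cE)>r$, so Lemma~\ref{lem:gauss} bounds both resulting terms. Since $n^{-d^2}\le\delta e^{-d^2/4}$, we obtain
\begin{equation}\label{eq:upper}
 m_2\le2^{d-1/2}K\Bigl(\frac{d-1}{d-2}\Bigr)^{(d-1)^2/2}e^{-d^2/4+O(\delta)}.
\end{equation}

Now apply Theorem~\ref{thm:McKay}, once with $(k,s)=(d,0)$, and then successively with $k=1$ and $s=0,\dots,d-1$. This gives
\[
 m_0=\frac{(dn-1)!!}{(d!)^n}\,e^{-(d^2-1)/4+O(\delta)},\qquad m_1=\bigl((n-1)!!\bigr)^d\,e^{-d(d-1)/4+O(\delta)}.
\]
By Stirling's formula, $(m-1)!!=\sqrt2\,(m/e)^{m/2}e^{O(1/m)}$ for even $m$, and so
\begin{equation}\label{eq:lower}
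 \frac{m_1^2}{m_0}=2^{d-1/2}K\exp\Bigl(-\frac{d^2}4+\frac{d-1}2+\frac14+O(\delta)\Bigr).
\end{equation}
Finally, divide \eqref{eq:upper} by \eqref{eq:lower} and expand $\log\frac{d-1}{d-2}=\sum_{k\ge1}\frac1{k(d-1)^k}$. The terms with $k=1,2$ cancel $\frac{d-1}2+\frac14$, leaving
\[
 \frac{m_0m_2}{m_1^2}\le\exp\Bigl(\sum_{k\ge3}\frac1{2k(d-1)^{k-2}}+O(\delta)\Bigr)=1+O\Bigl(\frac1d+\delta\Bigr).
\]
By \eqref{eq:chi}, this proves Theorem~\ref{thm:chi}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
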